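# The minimal action of a slowly varied system in any dimension: the Berry phase and a resonance term of order $\delta^{3/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Siburg expanded Mather's functions $\alpha_\delta$ and $\beta_\delta$ of a slowly varied Hamiltonian system in powers of the slowness $\delta$. His theorem is restricted to one degree of freedom because of resonances. We treat loops of integrable systems with any number of degrees of freedom, where infinitely many resonances are typically crossed. For almost every class $c$ we prove
$$\alpha_\delta(c)=\Lambda_0(c)+\delta K(c)+\delta^{3/2}R(c)+O(\delta^{2-\varepsilon}),$$
and the dual formula for $\beta_\delta$. Here $K$ is the Berry–Hannay term and $R\ge0$ is an explicit sum over the resonances. We characterize the vanishing of $R$, compute the first coefficient for every class, and show that in general there is no coefficient of $\delta^2$.

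## 1. Introduction

### 1.1. Setting

Let $n\ge1$, $\mathbb T^n=\mathbb R^n/2\pi\mathbb Z^n$ and $S^1=\mathbb R/\mathbb Z$. We use the standing assumptions of [EG, S].

**(H)** $H_\delta(x,p,s)$ is $C^\infty$ in $(\delta,x,p,s)\in[0,\delta_0]\times\mathbb T^n\times\mathbb R^n\times S^1$, with $0<\gamma\le\partial_p^2H_\delta\le\Gamma$ and $|\partial_xH_\delta|\le C(1+|p|)$.

Let $\alpha_\delta(c)$ be the unique constant for which
$$F_u:=\delta\,\partial_su+H_\delta(x,c+\partial_xu,s)=\alpha_\delta(c)$$
has a Lipschitz viscosity solution on $\mathbb T^n\times S^1$ [EG, Thm. 2.1]. It is Mather's $\alpha$-function of $H_\delta(x,p,\delta t)$ per unit time. Its convex conjugate $\beta_\delta$ is the minimal action.

We assume that the frozen systems are integrable over an open set $U\subset\mathbb R^n$.

**(I)** There are smooth functions $v(c,x,s)$ on $U\times\mathbb T^n\times S^1$ and $\bar H(c,s)$ on $U\times S^1$ such that
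$$H_0(x,c+\partial_xv,s)=\bar H(c,s),\qquad \det(\mathrm{Id}+\partial_x\partial_cv)\ne0. \tag{1}$$

Then $\theta=x+\partial_cv$ is a global angle variable. Differentiating (1) in $c$ shows that the frozen vector field $X_s=\partial_pH_0(x,c+\partial_xv,s)$ becomes the constant field $\omega=\partial_c\bar H$. The matrix $B=\partial_c^2\bar H$ is positive definite: differentiate (1) twice in a direction $e$ and evaluate at a maximum point of $x\mapsto\partial_e^2v$.

Put $H_1=\partial_\delta H_\delta|_{\delta=0}$ and
$$f=\partial_sv+H_1(x,c+\partial_xv,s)=\sum_{l\in\mathbb Z^n}f_l(s)e^{il\cdot\theta},$$
$$\Lambda_0(c)=\int_0^1\bar H(c,s)\,ds,\qquad K(c)=\int_0^1f_0(s)\,ds .$$
We usually suppress $c$, and write $\omega'=\partial_s\omega$.

### 1.2. Previous results

Evans and Gomes proved $\alpha_\delta\to\Lambda_0$ and proposed the formal relation $\partial_\delta\alpha_\delta|_{\delta=0}=K$ [EG, Lemma 6.1 and (6.19)].

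The best rigorous result we know is Siburg's [S, Theorems 1–3]. For $n=1$ and $\omega\neq0$, where (I) holds, he expands $\alpha_\delta$ and $\beta_\delta$ to all orders in integer powers of $\delta$. The first coefficient of $\alpha_\delta$ is $K$, which he relates to Weinstein's Berry phase. He also shows that the Hannay angle $K'$ gives the first correction to the rotation numbers, and that locking intervals have length $O(\delta^\infty)$. He points out that for $n\ge2$ his hypothesis holds on no open set of classes.

For $n\ge2$, Golin, Knauf and Marmi [GKM] justify the Hannay angle over one cycle for most initial conditions. That result does not concern the minimal action.

### 1.3. New results

Call $c\in U$ **Diophantine** if there are $\kappa,\tau>0$ such that, for all $s$,
$$|k\cdot\omega(s)|+|k\cdot\omega'(s)|\ge\kappa|k|^{-\tau}\qquad(k\in\mathbb Z^n\setminus\{0\}),\tag{D1}$$
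$$|k\cdot\omega(s)|+|l\cdot\omega(s)|\ge\kappa(|k|+|l|)^{-\tau}\qquad(k,l\in\mathbb Z^n\text{ linearly independent}).\tag{D2}$$
These conditions allow resonances. They say that resonances are crossed transversally and one at a time.

A **resonance** is a pair $(k,s_*)$ with $k\in\mathbb Z^n$ primitive and $k\cdot\omega(s_*)=0<k\cdot\omega'(s_*)$. Its data are
$$a=k\cdot\omega'(s_*),\qquad m=B(s_*)k\cdot k,\qquad V(\phi)=\sum_{\nu\ne0}f_{\nu k}(s_*)e^{i\nu\phi}.$$
For $z\in\mathbb R$ let $Q_z(\phi)=2a(\phi-z)-2mV(\phi)$, and let $\phi_z$ be its largest zero. Define
$$\Phi(z)=\frac2m\lim_{Y\to\infty}\Big(\int_z^Y\sqrt{2a(\phi-z)}\,d\phi-\int_{\phi_z}^Y\sqrt{Q_z(\phi)}\,d\phi\Big),\tag{2}$$
$$R(c)=\sum_{\text{resonances}}\ \max_z\Phi(z).$$

**Theorem A.** *Assume (H) and (I). Almost every $c\in U$ is Diophantine. For each Diophantine $c$ the series $R(c)$ converges. Its terms are nonnegative, and a term vanishes exactly when its $V$ vanishes identically. With $\rho=\nabla\Lambda_0(c)$, for every $\varepsilon>0$,*
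$$\alpha_\delta(c)=\Lambda_0(c)+\delta K(c)+\delta^{3/2}R(c)+O(\delta^{2-\varepsilon}),$$
$$\beta_\delta(\rho)=c\cdot\rho-\Lambda_0(c)-\delta K(c)-\delta^{3/2}R(c)+O(\delta^{2-\varepsilon}).$$
*If $\sup_s|f_l(s)|$ decays exponentially in $|l|$, both remainders are $O(\delta^2\log^C(1/\delta))$ for some $C$.*

**Corollary B.** *For Diophantine $c$ the following are equivalent.*

1. $R(c)=0$.
2. *The equation $\omega\cdot\partial_\theta\psi=f_0-f$ has a solution $\psi\in C^\infty(\mathbb T^n\times S^1)$.*
3. *$\alpha_\delta(c)=\Lambda_0+\delta K+\delta^2\Lambda_2+o(\delta^2)$ for some number $\Lambda_2$.*

For $n\ge2$ the case $R>0$ is typical in the following sense. If $c$ is Diophantine and the direction of $\omega(s)$ is not constant, then infinitely many of the functions $k\cdot\omega$, $k$ primitive, change sign. Choose a resonance $(k,s_*)$ and a smooth $g(x,s)$ with $\partial_sg=\cos(k\cdot\theta)$ at $s=s_*$. Replacing $p$ by $p-\lambda\partial_xg$ in $H_\delta$ keeps $\omega$ and $\theta$ and adds $\lambda\partial_sg$ to $f$. So $R(c)>0$ for all but at most one value of $\lambda$.

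The next theorem includes the exceptional classes.

**Theorem C.** *Assume (H) and (I). For every $c\in U$,*
$$\lim_{\delta\to0}\frac{\alpha_\delta(c)-\Lambda_0(c)}\delta=\int_0^1\max_\theta f^*(\theta,s)\,ds,\qquad f^*(\theta,s)=\sum_{l\cdot\omega(s)=0}f_l(s)e^{il\cdot\theta}.$$
*The limit equals $K(c)$ if $\omega(s)$ is nonresonant for almost every $s$. Moreover $(\nabla\alpha_\delta-\nabla\Lambda_0)/\delta\to\nabla K$ in the sense of distributions on $U$.*

Thus the Hannay angle $\nabla K$ is always the weak limit of the rescaled corrections to the rotation vectors $\nabla\alpha_\delta$. Our last result shows that this convergence need not hold in measure, and that the exponent $2$ in Theorem A cannot be increased.

**Theorem D.** *There is a $\delta$-independent Hamiltonian satisfying (H) and (I) with $n=1$ and $U=(-\frac1{16},\frac1{16})$, for which every $c\in U$ is Diophantine, $\Lambda_0=c^2/2$, $K=0$ and $R=\sqrt{\pi/2}$, and which has the following properties.*

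*(a) For every $\varepsilon>0$ and all sufficiently small $\delta$, the function $\alpha_\delta$ is affine with slope $2\pi\delta\nu$ on each interval $\{c\in U:|c-2\pi\delta\nu|\le(\pi-\varepsilon)\delta\}$, $\nu\in\mathbb Z$.*

*(b) For almost every $c\in U$, the quantity $\delta^{-2}(\alpha_\delta-\Lambda_0-\delta K-\delta^{3/2}R)(c)$ has no finite limit as $\delta\to0$.*

In this example $\omega$ changes sign. Adding $\frac12(p_2^2+\dots+p_n^2)$ gives examples in every dimension. We do not decide whether the loss $\delta^{-\varepsilon}$ in Theorem A is necessary.

### 1.4. Method and credit

Near a resonance the motion reduces to a pendulum with constant torque. This reduction is classical, going back to Chirikov, Arnold and Neishtadt; see [AKN, NV]. Up to normalization, $\Phi'$ is the scattering integral [NV, (14)].

In that theory the crossing phase is treated as random. A minimizer, however, can choose it. The best phase lowers the action by an amount of order $\delta^{3/2}$, while steering the phases between crossings costs only $O(\delta^{2-\varepsilon})$ in total. So each resonance can be optimized separately, as in an anti-integrable limit [BT].

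Lemma 1 extends the corrector argument of [S]. Proposition 2 is a local form of the symplectic invariance of Mather theory [B], which we prove directly.

## 2. Preliminaries

### 2.1. Standard facts

Let $L_\delta$ be the Legendre transform of $H_\delta$. We parametrize curves by $s$ and put
$$\mathcal A_c(x)=\int\big(L_\delta(x,\delta x',s)-\delta c\cdot x'\big)\,ds.$$
We use three standard facts; see [M, CIS, EG].

**(F1)** Let $w$ be Lipschitz on $\mathbb T^n\times[s_0,s_1]$ with $F_w\le e(s)$ almost everywhere, where $e$ is continuous. Then every curve satisfies $\mathcal A_c(x)\ge\delta\,[w(x(s),s)]_{s_0}^{s_1}-\int e\,ds$. This follows from mollification and Fenchel's inequality.

**(F2)** We have $-\alpha_\delta(c)=\inf\mathcal A_c(x)/P$, the infimum being over closed curves of all periods $P\in\mathbb N$. For each $P$, the minimum over all homotopy classes is attained by an orbit, which we call a *periodic minimizer*. On each interval of length at most $1$ it minimizes among all curves in $\mathbb T^n$ with the same endpoints.

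**(F3)** For $u\in C^1(\mathbb T^n\times S^1)$,
$$\int_0^1\min_xF_u\,ds\le\alpha_\delta(c)\le\int_0^1\max_xF_u\,ds .$$
This follows from the viscosity comparison $\min F_u\le\alpha_\delta\le\max F_u$ after adding a suitable periodic function of $s$ to $u$.

Taking $u=v$ in (F3) gives
$$\alpha_\delta=\Lambda_0+O(\delta)\quad\text{locally uniformly on }U.\tag{3}$$

**Lemma 1.** *Let $j\ge1$. Suppose that $u=v+\delta w_1+\dots+\delta^{j-1}w_{j-1}$, with smooth $w_i$, satisfies*
$$F_u=\sum_{i<j}\delta^ie_i(s)+\delta^jg(x,s)+O(\delta^{j+1}).$$
*Then the lower and upper limits of $\delta^{-j}\big(\alpha_\delta(c)-\sum_{i<j}\delta^i\int_0^1 e_i\big)$ lie between*
$$\int_0^1\min_\mu\int g\,d\mu\,ds\quad\text{and}\quad\int_0^1\max_\mu\int g\,d\mu\,ds,$$
*where $\mu$ ranges over the $X_s$-invariant probability measures.*

*Proof.* Let $\varphi_t$ be the flow of $X_s$, and put
$$g_T=\frac1T\int_0^Tg\circ\varphi_t\,dt,\qquad \psi_T=\frac1T\int_0^T\!\!\int_0^tg\circ\varphi_{t'}\,dt'\,dt .$$
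Then $X_s\cdot\partial_x\psi_T=g_T-g$. So adding $\delta^j\psi_T$ to $u$ replaces $g$ by $g_T$. Apply (F3), let $\delta\to0$, and then let $T\to\infty$. By the Krylov–Bogolyubov argument, $\max_xg_T\to\max_\mu\int g\,d\mu$ for each $s$, and likewise for the minimum. Dominated convergence finishes the proof. ∎

In the setting of [S], Siburg's correctors satisfy this hypothesis for every $j$. In our setting the corrector $w_1$ generally does not exist.

### 2.2. Reduction to action–angle variables

**Proposition 2.** *Fix $c\in U$ and $\rho=\nabla\Lambda_0(c)$. There is a Hamiltonian $\widetilde H_\delta(\theta,I,s)$, satisfying (H) for small $\delta$, such that:*

- *$\widetilde H_0=\bar H(I,s)$ for $I$ near $c$;*
- *$\partial_\delta\widetilde H_\delta(\theta,c,s)|_{\delta=0}=f(\theta,s)$;*
- *$\widetilde\alpha_\delta(c)=\alpha_\delta(c)$ and $\widetilde\beta_\delta(\rho)=\beta_\delta(\rho)$ for all small $\delta$.*

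*Proof.* For small $\varrho$, the function $I\cdot x+v(I,x,s)$ generates a symplectic chart $(\theta,I)$ on $|I-c|\le2\varrho$. In this chart the Hamiltonian is
$$\widehat H_\delta=H_\delta+\delta\,\partial_sv=\bar H(I,s)+O(\delta).$$
For every $c'$, the two forms
$$\delta(p-c')\cdot dx-H_\delta\,ds\qquad\text{and}\qquad\delta(I-c')\cdot d\theta-\widehat H_\delta\,ds$$
differ by the differential of $\delta\big(v-(I-c')\cdot\partial_Iv\big)$. So closed orbits in the chart have the same action in both descriptions.

Let $E(I,s)$ be the second-order Taylor polynomial of $\bar H(\cdot,s)$ at $c$. Let $\chi_0$ be a smooth cutoff, equal to $1$ on the unit ball and supported in the open ball of radius $2$. Put
$$\widetilde H_\delta=E+\chi_0\big((I-c)/\varrho\big)\,(\widehat H_\delta-E).$$
Its Hessian in $I$ is $B(s)+O(\varrho+\delta\varrho^{-2})$. So (H) holds if $\varrho$, and then $\delta$, is small. Also (I) holds for $\widetilde H$ with $v=0$.

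We claim that for $|c'-c|\le\varrho/2$, every periodic minimizer of class $c'$ of either system satisfies $|I-c'|\le C\sqrt\delta$. The proof is the same for both systems. Put $p_0=c'+\partial_xv(c',x,s)$. Up to a total derivative and a function of $s$, the integrand of $\mathcal A_{c'}$ is
$$\widehat L=L_\delta(x,\xi,s)-p_0\cdot\xi+\bar H(c',s)-\delta\,\partial_sv,\qquad\xi=\delta x'.$$
By uniform convexity, with $\xi_0=\partial_pH_\delta(x,p_0,s)$,
$$\frac{|\xi-\xi_0|^2}{2\Gamma}-C\delta\le\widehat L\le\frac{|\xi-\xi_0|^2}{2\gamma}+C\delta .$$
On an interval of length $\sqrt\delta$, any two points of $\mathbb T^n$ can be joined by a curve with $\delta\theta'=\omega+O(\sqrt\delta)$, using the angle variable of class $c'$. Along this curve $\widehat L=O(\delta)$. Hence the minimizer has $|\xi-\xi_0|\le C\sqrt\delta$ at some point of the interval, and there $|I-c'|\le C\sqrt\delta$. Since $I'=-\delta^{-1}\partial_\theta\widehat H_\delta=O(1)$, the claim follows.

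So the periodic minimizers of each system are closed orbits of the other, with the same action. By (F2), $\widetilde\alpha_\delta=\alpha_\delta$ on the ball $|c'-c|\le\varrho/2$. By (3) and strict convexity of $\Lambda_0$, the concave functions $c'\cdot\rho-\alpha_\delta(c')$ and $c'\cdot\rho-\widetilde\alpha_\delta(c')$ attain their maxima inside this ball. Hence $\widetilde\beta_\delta(\rho)=\beta_\delta(\rho)$. ∎

Put $f^\circ=f-f_0$ and
$$G(\theta,q,s)=\widetilde H_\delta(\theta,c+q,s)-\bar H(c,s)-\delta f_0(s).$$
Let $\mathcal L$ be the Legendre transform of $G$. For small $q$ and $\xi$,
$$G=\omega\cdot q+\tfrac12Bq\cdot q+\delta f^\circ+O(|q|^3+\delta|q|+\delta^2),\tag{4}$$
$$\mathcal L(\theta,\omega+\xi,s)\le\tfrac12B^{-1}\xi\cdot\xi-\delta f^\circ+C(|\xi|^3+\delta|\xi|+\delta^2).\tag{5}$$
Here (5) follows from (4) because the maximizing $q$ is $O(|\xi|+\delta)$. Fact (F1) applies to the pair $G,\mathcal L$, and (F2) gives
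$$\alpha_\delta(c)=\Lambda_0+\delta K-\inf_{P,\ \theta\text{ closed}}\ \frac1P\int_0^P\mathcal L(\theta,\delta\theta',s)\,ds.\tag{6}$$

## 3. The model crossing

Let $a,m>0$, and let $V$ be smooth, $2\pi$-periodic and of mean zero. In this section $C_*$ denotes constants bounded by a fixed power of $\max\{2,a,a^{-1},m,m^{-1},\|V\|_{C^1}\}$.

For a real function $y(t)$ and an interval $J$ put $\phi=y+at^2/2$ and
$$\mathcal J_J(y)=\int_J\Big(\frac{\dot y^2}{2m}-V(\phi)\Big)dt .$$
The Euler–Lagrange equation is $\ddot y=-mV'(\phi)$. For $T\ge2$ define
$$r_T=-\min_y\mathcal J_{[-T,T]}(y),\qquad W(\eta,t)=\min_{y(t)=\eta}\mathcal J_{[-T,t]}(y),$$
where endpoints that are not prescribed are free.

The value function $W$ has the usual properties [CS]. It is Lipschitz and $2\pi$-periodic in $\eta$, it vanishes at $t=-T$, and almost everywhere
$$W_t+\tfrac m2W_\eta^2+V(\eta+at^2/2)=0.\tag{7}$$
At points of differentiability, $W_\eta=\dot y(t)/m$ for a minimizer $y$.

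**Lemma 3.**

*(a) Minimizers of $\mathcal J_{[-T,T]}$ satisfy $|\dot y(t)|\le C_*/(1+|t|)$. Also $|W_\eta|\le C_*/(1+|t|)$.*

*(b) The limit $r=\lim_{T\to\infty}r_T$ exists, and $|r_T-r|+\|W(\cdot,T)+r\|_\infty\le C_*/T$.*

*(c) $0\le r\le C_*\|V\|_\infty$, and $r>0$ unless $V\equiv0$.*

*Proof.* Let $g$ be periodic of mean zero, with periodic primitive $\tilde g$, and let $A(t)$ be $C^1$. If $0\notin J$, then $\dot\phi=at+\dot y$ gives
$$\int_JA\,g(\phi)\,dt=\Big[\frac{A\,\tilde g(\phi)}{at}\Big]_{\partial J}-\int_J\Big(\tilde g(\phi)\frac d{dt}\frac A{at}+\frac{A\,g(\phi)\,\dot y}{at}\Big)dt.\tag{8}$$
Take $A=1$ and $J\subset\{|t|\ge t_0\}$. Then
$$\Big|\int_Jg(\phi)\,dt\Big|\le\frac{C\|g\|_\infty}a\Big(\frac1{t_0}+\frac{\|\dot y\|_{L^2(J)}}{\sqrt{t_0}}\Big),\tag{9}$$
and consequently
$$\frac1{4m}\|\dot y\|^2_{L^2(J)}-\frac{C_*}{t_0}\le\mathcal J_J(y)\le\frac1m\|\dot y\|_{L^2(J)}^2+\frac{C_*}{t_0}.\tag{10}$$

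(a) Let $y$ be a minimizer for $W(\eta,t)$. Then $\dot y(-T)=0$, and the restrictions of $y$ to initial subintervals are again minimizers. So it suffices to bound $\dot y(t)$.

If $t\le-1$, compare $y$ with the constant $\eta$. By (10), $\|\dot y\|^2_{L^2}\le C_*/|t|$. Then (9) with $g=V'$ gives $|\dot y(t)|=m|\int V'(\phi)|\le C_*/|t|$.

If $-1\le t\le2$, use the bound at time $-1$ and $|\ddot y|\le C_*$.

If $t\ge2$, put $J=[t/2,t]$. Shift $y$ on $[-T,t/2]$ by a multiple of $2\pi$ so that it ends within $\pi$ of $\eta$, and continue affinely on $J$. Comparison with this curve and (10) give $\|\dot y\|^2_{L^2(J)}\le C_*/t$. So $|\dot y|\le C_*/t$ somewhere in $J$. By (9) with $g=V'$, the oscillation of $\dot y$ on $J$ is also at most $C_*/t$.

(b) Let $T'>T$. Restricting curves from $[-T',T']$, or extending curves by constants, and using (10), gives $|r_{T'}-r_T|\le C_*/T$. Also $\min W(\cdot,T)=-r_T$, and the oscillation of $W(\cdot,T)$ is at most $C_*/T$ by (a).

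(c) By (9), $\int_{-T}^TV(\phi)\,dt\le C_*\|V\|_\infty(1+\|\dot y\|_{L^2})$. This gives the upper bound. Constant curves give
$$r\ge\int_{\mathbb R}V(z+at^2/2)\,dt\qquad\text{for every }z,$$
and the integral converges uniformly in $z$ by (9). As a function of $z$ it has mean zero. Its other Fourier coefficients are those of $V$ multiplied by the nonzero Fresnel integrals $\int e^{i\nu at^2/2}dt$. So its maximum is positive unless $V\equiv0$. ∎

Every solution of the Euler–Lagrange equation satisfies $\ddot\phi=a-mV'(\phi)$. Hence $\dot\phi^2=Q_z(\phi)$ for a constant $z$, which we call its *parameter*. Call a solution on $\mathbb R$ *tame* if $\dot y=O(1/|t|)$.

**Lemma 4.** *A tame solution with parameter $z$ has $\mathcal J_{\mathbb R}(y)=-\Phi(z)$. Moreover $r=\max_z\Phi(z)$.*

*Proof.* For large $\phi$, the difference of the integrands in (2) is
$$\frac{mV(\phi)}{\sqrt{2a(\phi-z)}}+O(\phi^{-3/2}),$$
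and its $z$-derivative is $O(\phi^{-3/2})$. So the limit in (2) exists. Moreover, locally in $z$ and for a fixed large $Y$,
$$\Phi+\tfrac2mS\in C^1,\qquad\text{where } S(z)=\int_{\phi_z}^Y\sqrt{Q_z}\,d\phi.\tag{11}$$

*Action of a tame solution.* The integral $\mathcal J_{\mathbb R}(y)$ converges by (10). We have $\phi\to+\infty$ at both ends. The function $\dot\phi$ has exactly one zero, since two zeros would make $\phi$ periodic by reversibility. So $\phi$ descends to $\phi_z$ and returns.

The identity $\dot\phi^2=Q_z(\phi)$ gives
$$m\Big(\frac{\dot y^2}{2m}-V(\phi)\Big)=\dot\phi^2-\frac d{dt}\Big(at(\phi-z)-\frac{a^2t^3}6\Big).$$
For large $Y$ let $t_-<0<t_+$ be the times at which $\phi=Y$. With $h(t)=at(Y-z)-a^2t^3/6$ we obtain
$$m\mathcal J_{[t_-,t_+]}(y)=2\int_{\phi_z}^Y\sqrt{Q_z}\,d\phi-h(t_+)-h(|t_-|).$$
The function $h$ has a critical point at $t_Y=\sqrt{2(Y-z)/a}$, with value $\int_z^Y\sqrt{2a(\phi-z)}\,d\phi$. Since $y=O(\log|t|)$, we have $|t_\pm|-t_Y=O(t_Y^{-1}\log t_Y)$. Hence $h(|t_\pm|)-h(t_Y)=O(t_Y^{-1}\log^2t_Y)$. This proves the first claim.

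Every tame solution has $\mathcal J_{\mathbb R}\ge-r$. By Lemma 3(a), minimizers on $[-T,T]$ converge, modulo $2\pi$ and along a subsequence, to a tame solution. By (10) this solution has $\mathcal J_{\mathbb R}=-r$. It therefore remains to show that $\Phi$ attains its maximum at the parameter of a tame solution.

*The maximum of $\Phi$.* The map $z\mapsto\phi_z$ is increasing and upper semicontinuous. By (11) and Fatou's lemma, $\Phi$ is upper semicontinuous. It is also $2\pi$-periodic, so it has a maximum point $z$. For small $\epsilon>0$, maximality and (11) give
$$\int_{\phi_z}^Y\Big(\sqrt{Q_z}-\sqrt{(Q_z-2a\epsilon)_+}\Big)d\phi\le S(z)-S(z+\epsilon)\le C\epsilon .$$
Dividing by $\epsilon$ and using Fatou's lemma gives $\int_{\phi_z}^YQ_z^{-1/2}\,d\phi<\infty$. So $\phi_z$ is a simple zero. Therefore $\Phi$ is differentiable at $z$, and
$$0=\Phi'(z)=\frac{2a}m\lim_{Y\to\infty}\Big(\int_{\phi_z}^YQ_z^{-1/2}d\phi-t_Y\Big).$$
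Consider the even solution with $\phi(0)=\phi_z$. Since $Q_z^{-1/2}-(2a(\phi-z))^{-1/2}=O(\phi^{-3/2})$, it reaches $Y$ at time $t_Y+O(Y^{-1/2})$. Its velocity there is $at_Y+O(Y^{-1/2})$. So $\dot y=\dot\phi-at=O(1/|t|)$, and the solution is tame. ∎

## 4. Diophantine classes

**Lemma 5.** *Almost every $c\in U$ is Diophantine, with $\tau=2n+3$.*

*Proof.* Work in a closed ball contained in $U$. Since $B>0$, each map $c\mapsto\omega(c,s)$ is injective there, with Jacobian bounded below and bounded image, uniformly in $s$. So for fixed $s$ and independent $k,l\in\mathbb Z^n$,
$$|\{c:|k\cdot\omega|\le\eta\}|\le C\eta,\qquad|\{c:|k\cdot\omega|\le\eta,\ |l\cdot\omega|\le\eta\}|\le C\eta^2.$$

Suppose $|k\cdot\omega|+|k\cdot\omega'|\le\eta\le1$ at some $s$. At the nearest point of a grid of mesh $\sqrt\eta$, Taylor's formula gives $|k\cdot\omega|\le C|k|\eta$. Such classes therefore have measure at most $C|k|\sqrt\eta$.

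Suppose $|k\cdot\omega|+|l\cdot\omega|\le\eta$ at some $s$. A grid of mesh $\eta$ shows in the same way that such classes have measure at most $C(|k|+|l|)^2\eta$.

Insert the right sides of (D1) and (D2) for $\eta$ and sum. For $\tau>2n+2$ the total is at most $C\sqrt\kappa$. Now let $\kappa\to0$. ∎

Fix a Diophantine $c$ and $N\ge2$. Let $(k_j,s_j)$ be the resonances with $|k_j|\le N$, and let $r_j$ be their constants from Lemma 3. Put $\ell=N^{-\tau-1}/C_1$, with $C_1$ large and independent of $N$. The following two properties hold.

**(G1)** The intervals $|s-s_j|\le3\ell$ are disjoint. On the $j$-th one, $\frac12a_j\le k_j\cdot\omega'\le\frac32a_j$.

Indeed, $a_j\ge\kappa N^{-\tau}$ and $\|k_j\cdot\omega\|_{C^2}\le CN$. This gives the derivative bound and separates the zeros of a single $k\cdot\omega$. Condition (D2) separates the zeros belonging to independent vectors.

**(G2)** If $0<|l|\le N$ and $s$ has distance at least $\ell/2$ from the zeros of $l\cdot\omega$, then $|l\cdot\omega(s)|\ge\kappa N^{-\tau}\ell/4$.

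Indeed, suppose $|l\cdot\omega(s)|<\kappa N^{-\tau}/2$, and move in the direction in which $|l\cdot\omega|$ decreases. By (D1) we reach a zero within distance $2N^\tau|l\cdot\omega(s)|/\kappa$.

By (G1), each $k$ has at most $C|k|^{\tau+1}$ resonances. Lemma 3(c) then gives
$$\sum_{\text{resonances with }|k|>N}r\ \le\ C\sum_{|l|>N}|l|^C\sup_s|f_l(s)|.\tag{12}$$
The right side decays faster than every power of $N$. Together with Lemmas 3(c) and 4, this proves the assertions about the series $R(c)$ in Theorem A.

## 5. Proof of the expansions in Theorem A

Take $N=\delta^{-\varepsilon}$ with $\varepsilon>0$ small. In the case of exponential decay take $N=\log^2(1/\delta)$ instead. For small $\delta$, the right side of (12) is then at most $\delta$, and $\log(1/\delta)\le N$.

Write $O^*(Z)$ for a quantity bounded by $CN^CZ$, where $C$ does not depend on $\delta$, $\varepsilon$ or the resonance. It suffices to prove both expansions with remainder $O^*(\delta^2)$.

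### Step 1. Windows and gaps

Fix a resonance $(k,s_j)$ with $|k|\le N$ and data $a,m,V$. Its constants $C_*$ are $O^*(1)$. On $|s-s_j|\le3\ell$ define $\sigma(s)$, with the sign of $s-s_j$, by
$$\int_{s_j}^sk\cdot\omega=\tfrac12a\sigma^2 .$$
Explicitly,
$$\sigma=(s-s_j)\Big(\frac2a\int_0^1(1-u)\,k\cdot\omega'\big(s_j+u(s-s_j)\big)\,du\Big)^{1/2}.$$
By (G1) the bracket lies in $[\frac12,\frac32]$. It follows that $\frac13\le\sigma'\le3$, $\sigma'(s_j)=1$ and $\|\sigma\|_{C^3}=O^*(1)$.

The *window* of this resonance is $\{|\sigma|\le\ell\}$. It contains $\{|s-s_j|\le\ell/2\}$ and is contained in $\{|s-s_j|\le2\ell\}$. The complementary intervals are the *gaps*, and each has length at least $2\ell$. If there is no window, the only gap is $[0,1]$. The total number of windows and gaps is $O^*(1)$.

On a window put
$$t=\frac\sigma{\sqrt\delta},\qquad T=\frac\ell{\sqrt\delta},\qquad\zeta=\frac{\sqrt\delta}{1+|t|}.$$
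Then $T\ge2$ for small $\delta$, and
$$\delta\le\zeta,\qquad\zeta^2\le\delta,\qquad|\sigma|\zeta\le\delta,\qquad\int\delta\zeta\,ds=O^*(\delta^2),\qquad\frac{\delta^{3/2}}T=O^*(\delta^2).\tag{13}$$

### Step 2. A corrector for the nonresonant part

Put $g=f^\circ-\sigma'(s)V(k\cdot\theta)$ on a window, and $g=f^\circ$ on a gap. On each of these intervals separately define
$$\psi(\theta,s)=\sum_{0<|l|\le N}\frac{i\,g_l(s)}{l\cdot\omega(s)}\,e^{il\cdot\theta}.$$
We claim that $\|\psi\|_{C^1}=O^*(1)$.

On a gap, (G2) bounds every denominator from below. On a window it does so unless $l$ is a multiple of $k$. In that case $g_l(s)=f_l(s)-\sigma'(s)f_l(s_j)$ vanishes at $s_j$. Divide numerator and denominator by $s-s_j$ and use (G1). This proves the claim.

By the choice of $N$, the omitted Fourier modes contribute $O(\delta)$. Thus
$$\omega\cdot\partial_\theta\psi+f^\circ=\begin{cases}\sigma'V(k\cdot\theta)+O(\delta)&\text{on a window},\\ O(\delta)&\text{on a gap}.\end{cases}\tag{14}$$

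### Step 3. A lower bound for the action of every curve

On a window put
$$w(\theta,s)=\sqrt\delta\,W\big(k\cdot\theta-\tfrac12at^2,\,t\big)+\delta\psi(\theta,s).$$
By the definition of $\sigma$, the operator $\delta\partial_s+\omega\cdot\partial_\theta$ annihilates $k\cdot\theta-at^2/2$. So almost everywhere
$$(\delta\partial_s+\omega\cdot\partial_\theta)w=\delta\sigma'W_t+\delta\,\omega\cdot\partial_\theta\psi+O^*(\delta^2).$$
By Lemma 3(a),
$$q:=\partial_\theta w=\sqrt\delta\,W_\eta k+\delta\,\partial_\theta\psi=O^*(\zeta).$$
In particular $q$ is small, provided $\varepsilon$ is small. Since $B(s)k\cdot k=m\sigma'+O^*(|\sigma|)$, (13) gives
$$\tfrac12Bq\cdot q=\delta\sigma'\tfrac m2W_\eta^2+O^*(\delta\zeta),\qquad|q|^3+\delta|q|+\delta^2=O^*(\delta\zeta).$$
Combining this with (4), (14) and (7), we get
$$\delta\,\partial_sw+G(\theta,\partial_\theta w,s)=\delta\sigma'\big(W_t+\tfrac m2W_\eta^2+V(k\cdot\theta)\big)+O^*(\delta\zeta)=O^*(\delta\zeta).$$
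By (F1), Lemma 3(b) and (13), every curve satisfies
$$\int_{\text{window}}\mathcal L\,ds\ge-\delta^{3/2}r_j-O^*(\delta^2).$$
On a gap, the function $w=\delta\psi$ gives $\int\mathcal L\,ds\ge-O^*(\delta^2)$ in the same way.

Summing over windows and gaps and using (12), every closed curve of period $P$ satisfies
$$\frac1P\int_0^P\mathcal L\,ds\ge-\delta^{3/2}R-O^*(\delta^2).\tag{15}$$

### Step 4. Curves that attain the bound

Along a curve with $\delta\theta'=\omega+\xi$ we have
$$\delta\,\omega\cdot\partial_\theta\psi=\delta^2\frac d{ds}\psi(\theta(s),s)+O^*(\delta|\xi|+\delta^2).\tag{16}$$

On a window, let $y$ minimize $\mathcal J_{[-T,T]}$, normalized by $y(0)\in[0,2\pi]$. By Lemma 3(a), $y=O^*(\log T)=O^*(1)$. Put $\hat k=B(s_j)k/m$ and
$$\theta(s)=\frac1\delta\int_{s_j}^s\omega+y(t)\,\hat k.\tag{17}$$
Then $k\cdot\theta=y+at^2/2$ and $\xi=\sqrt\delta\,\sigma'\dot y\,\hat k=O^*(\zeta)$. Since $B(s_j)^{-1}\hat k\cdot\hat k=1/m$, the estimates (5), (13), (14) and (16) give
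$$\mathcal L\le\delta\sigma'\Big(\frac{\dot y^2}{2m}-V(y+at^2/2)\Big)+\delta^2\frac{d\psi}{ds}+O^*(\delta\zeta).$$
As $\sigma'ds=\sqrt\delta\,dt$, the action on the window is at most $-\delta^{3/2}r_j+O^*(\delta^2)$.

We now join these curves. Start the cycle at the left end $s_0$ of a window, or at $s_0=0$ if there is none, and write
$$\theta(s)=\frac1\delta\int_{s_0}^s\omega+Z(s).$$
After translating each curve (17) by an element of $2\pi\mathbb Z^n$, it has this form with $Z=O^*(1)$. If there is no window, put $Z(0)=0$.

Choose any $h\in\mathbb Z^n$ with $|2\pi h-\rho/\delta|_\infty\le2\pi$. Set
$$Z(s_0+1)=Z(s_0)+2\pi h-\rho/\delta,$$
and interpolate $Z$ affinely across the gaps. Since $\rho=\int_0^1\omega\,ds$, the resulting curve is closed, with displacement $2\pi h$.

On the gaps, $\xi=\delta Z'=O^*(\delta)$. By (5), (14) and (16), their total action is at most $O^*(\delta^2)$. Hence
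$$\int_{s_0}^{s_0+1}\mathcal L\,ds\le-\delta^{3/2}R+O^*(\delta^2).\tag{18}$$

### Step 5. Conclusion

The expansion of $\alpha_\delta(c)$ follows from (6), (15) and (18).

For $\beta_\delta$, use the curve of Step 4 in (F2) for every class and take the convex conjugate. This gives
$$\widetilde\beta_\delta(2\pi\delta h)\le2\pi\delta\,c\cdot h-\Lambda_0-\delta K-\delta^{3/2}R+O^*(\delta^2).$$
The vector $\rho$ is a convex combination of the admissible vectors $2\pi\delta h$. So convexity gives the required upper bound for $\widetilde\beta_\delta(\rho)=\beta_\delta(\rho)$. The lower bound is $\beta_\delta(\rho)\ge c\cdot\rho-\alpha_\delta(c)$. This completes the proof of Theorem A. ∎

## 6. Proofs of Corollary B and Theorem C

*Proof of Corollary B.* Theorem A shows that 3 implies 1.

Assume 1. Then every $V$ vanishes, so for $l\ne0$ the coefficient $f_l$ vanishes at each zero of $l\cdot\omega$. Apply (G1) and (G2) with $N=|l|+1$, dividing by $s-s_*$ near each zero $s_*$. For every $j$ this gives
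$$\|f_l/(l\cdot\omega)\|_{C^j}\le C_j|l|^{C_j}\|f_l\|_{C^{j+1}}.$$
So $\psi=\sum_{l\ne0}if_le^{il\cdot\theta}/(l\cdot\omega)$ is smooth, and 2 holds.

Assume 2. Lemma 1 applies with $j=2$ and $w_1=\psi(\theta(x,s),s)$. By (D1), the flow of $X_s$ is uniquely ergodic for all but countably many $s$. So the two bounds in Lemma 1 agree, and 3 holds. ∎

*Proof of Theorem C.* For each $s$, the time averages of $f$ along $X_s$ converge uniformly to $f^*$. So Lemma 1 with $j=1$ gives the upper bound.

For the lower bound fix $\lambda>1$. Choose $h=h(\delta)$ with $1/h\in\mathbb N$ and $h/\sqrt\delta\to\lambda$. Put
$$M_\delta(s)=\max_\theta\frac1h\int_s^{s+h}f^\circ\Big(\theta+\frac1\delta\int_s^{s'}\omega,\ s'\Big)ds' .$$
All but countably many $s$ are not a simple zero of any $l\cdot\omega$. Fix such an $s$ and consider one Fourier mode $l$.

- If $l\cdot\omega(s)\ne0$, its average is $O(\delta/h)$ by integration by parts.
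- If $l\cdot\omega(s)=0$, then also $l\cdot\omega'(s)=0$, and its phase varies by $O(h^3/\delta)\to0$.

Since $\sum_l\sup_s|f_l|<\infty$, it follows that $M_\delta(s)\to\max_\theta f^*(\theta,s)-f_0(s)$.

Divide the cycle into blocks $[s_i,s_i+h]$. By averaging over shifts of this grid, we can arrange that $h\sum_iM_\delta(s_i)\ge\int_0^1M_\delta\,ds$. On each block follow the solution of $\delta\theta'=\omega$ that realizes $M_\delta(s_i)$. During the last fraction $1/\lambda$ of the block, add a constant velocity $\xi$ so as to reach the starting point of the next block in $\mathbb T^n$.

This requires only $|\xi|\le C\delta\lambda/h\le C\sqrt\delta$, with $C$ independent of $\lambda$. By (5), the resulting closed curve satisfies
$$\int\mathcal L\,ds\le-\delta\int_0^1M_\delta\,ds+\frac{C\delta}\lambda+C\delta^2 .$$
Use (6), let $\delta\to0$, and then let $\lambda\to\infty$. This proves the formula.

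At nonresonant $s$ we have $f^*=f_0$, which gives the second assertion. By Lemma 5 the limit is $K(c)$ for almost every $c$. By (3) and dominated convergence, $(\alpha_\delta-\Lambda_0)/\delta\to K$ in $L^1_{\rm loc}(U)$. The last assertion follows. ∎

## 7. Proof of Theorem D

### The example

Define a smooth $2\pi$-periodic function $V$ by
$$V\big(u+\tfrac12\cos u\big)=\tfrac12\cos u.$$
It has mean zero. For $a=m=1$, the substitution $\phi=u+\frac12\cos u$ gives $Q_z=2(u-z)$. Let $Y\to\infty$ in (2) through zeros of the cosine, and integrate by parts. This gives
$$\Phi(z)=\int_z^\infty\frac{\cos u}{\sqrt{2(u-z)}}\,du=\sqrt{\frac\pi2}\,\cos\Big(z+\frac\pi4\Big).\tag{19}$$

Choose smooth $1$-periodic functions $\varpi$ and $b$ as follows.

- $\varpi$ has mean zero, $\varpi(s)=s$ for $|s|\le\frac14$, and $\varpi'\ne0$ wherever $|\varpi|\le\frac1{16}$.
- $\chi=b'$ equals $1$ for $|s|\le\frac18$ and $0$ for $\frac15\le|s|\le\frac12$.

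Put
$$H=\tfrac12\big(p-b(s)V'(x)\big)^2+\varpi(s)\big(p-b(s)V'(x)\big).$$
Then $v=bV$, $\theta=x$, $\omega=c+\varpi$, $B=1$ and $f=\chi V$. So $\Lambda_0=c^2/2$ and $K=0$. For $c\in U$ all zeros of $\omega$ are simple, and only $s=-c$ lies in the support of $\chi$. By (19), $R=\sqrt{\pi/2}$.

Up to a total derivative and a function of $s$, the integrand of $\mathcal A_c$ is
$$\tfrac12(\delta x'-\omega)^2-\delta\chi V(x).\tag{20}$$

Let $x$ be a periodic minimizer, lifted to $\mathbb R$, and put $T=\delta^{-1/2}$. For $j\in\mathbb Z$ define
$$s=j-c+\frac tT,\qquad y_j(t)=x(s)-\frac1\delta\int_{j-c}^s\omega .$$
Then $y_{j+1}(t-T)=y_j(t)+c/\delta$. On $|t|\le T/2$, the function $y_j$ minimizes
$$\int\big(\tfrac12\dot y^2-\chi V(\phi)\big)\,dt,\qquad\phi=y+t^2/2,$$
among curves with the same endpoints modulo $2\pi$.

As a function of $t$, the factor $\chi$ equals $1$ for $|t|\le T/16$ and vanishes near $\pm T/2$. Its $i$-th derivative is $O(T^{-i})$. All estimates below are uniform in $c$, $j$ and the minimizer.

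### Step 1. Motion between crossings

By (8), the estimates (9) and (10) remain valid with the factor $\chi$. The comparison with affine curves in Lemma 3(a), applied on both sides of $0$, gives $|\dot y_j|\le C/(1+|t|)$ for $|t|\le T/2$.

For large $|t|$, the equation $\ddot y_j=-\chi V'(\phi)$ and $\dot\phi=t+O(1/|t|)$ give
$$\frac d{dt}\Big(\dot y_j+\frac{\chi V}{\dot\phi}\Big)=\frac{\dot\chi V}{\dot\phi}-\frac{\chi V(1-\chi V')}{\dot\phi^2}=V\frac d{dt}\frac\chi t+\frac{\chi^2}{t^2}VV'+O(t^{-4}).$$
Both $V$ and $VV'$ have mean zero. Integrate twice from $t$ to $\pm T/2$, using (8) each time. For $C\le\pm t\le T/2$ we obtain
$$\dot y_j=p_j^\pm-\frac{\chi V(\phi)}t+O(|t|^{-3}),\qquad y_j=z_j^\pm+p_j^\pm t+O(t^{-2}),\tag{21}$$
where
$$p_j^\pm=\dot y_j(\pm T/2)=O(1/T),\qquad z_j^\pm=y_j(\pm T/2)\mp p_j^\pm T/2.$$
Put $p_j:=p_j^+=p_{j+1}^-$. The definitions give
$$z_{j+1}^--z_j^+=c/\delta+Tp_j.\tag{22}$$

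### Step 2. Every crossing has nearly the optimal phase

Take any sequence of such functions $y_j$ with $\delta\to0$. After shifts by multiples of $2\pi$, a subsequence converges in $C^1_{\rm loc}$ to a tame solution $y$.

On $[-2t_0,2t_0]$, compare $y_j$ with a minimizer for $r_{t_0}$, extended affinely to the correct endpoints modulo $2\pi$. By (10),
$$\mathcal J_{[-2t_0,2t_0]}(y)\le-r_{t_0}+C/t_0.$$
So $\mathcal J_{\mathbb R}(y)=-r$. By Lemma 4 and (19), the parameter $z$ of $y$ is $-\pi/4$ modulo $2\pi$.

The identity $\dot\phi^2=Q_z(\phi)$ reads $y-z=t\dot y+V(\phi)+\dot y^2/2$. Passing to the limit in (21) gives $t\dot y+V(\phi)=O(t^{-2})$. So $y(t)\to z$ as $t\to\pm\infty$, and (21) shows that both $z_j^\pm$ converge to $z$.

Since the sequence was arbitrary, there are integers $n_j$ such that, uniformly as $\delta\to0$,
$$z_j^\pm=-\frac\pi4+2\pi n_j+o(1).\tag{23}$$

### Step 3. The drift between crossings is at most half a turn

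Fix a small $\eta>0$, and work on $J=[j-c+\eta,\ j+1-c-\eta]$. On $J\cap\operatorname{supp}\chi$ we have $|\omega|\ge\eta$. Let $\tilde V$ be a periodic primitive of $V$. Put
$$\psi=-\chi\tilde V(x)/\omega,\qquad Z=x-\frac1\delta\int_{j-c}^s\omega,$$
with $\psi=0$ off the support of $\chi$. Subtracting $\delta^2\,d\psi/ds$ from (20) leaves
$$\delta^2\Big(\tfrac12(Z'-\psi_x)^2-\tfrac12\psi_x^2-\psi_s\Big).$$
Along any curve with bounded $Z'$, integration by parts shows that the integrals of $\psi_x$, $\psi_x^2$ and $\psi_s$ equal the integrals of their $x$-averages, up to $O_\eta(\delta)$.

By (21), the minimizer has $Z'-\psi_x=Tp_j+o(1)$ on $J$. Construct a competitor by solving $\widetilde Z'-\psi_x=\lambda$ with the same initial value. By the intermediate value theorem, the constant $\lambda$ can be chosen so that the final value is shifted by $2\pi$, or by $-2\pi$. The averaging just described gives
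$$\lambda=Tp_j\pm\frac{2\pi}{1-2\eta}+o(1).$$
Minimality gives $(Tp_j)^2\le\lambda^2+o(1)$ for both signs. Since $\eta$ is arbitrary,
$$|Tp_j|\le\pi+o(1).\tag{24}$$

### Step 4. Conclusion

(a) By (22)–(24),
$$|2\pi(n_{j+1}-n_j)-c/\delta|\le\pi+o(1).$$
If $|c/\delta-2\pi\nu|\le\pi-\varepsilon$ and $\delta$ is small, this forces $n_{j+1}-n_j=\nu$ for all $j$. So a periodic minimizer of period $P$ has displacement $2\pi\nu P$. By (F2), $2\pi\delta\nu$ is a subgradient of $\alpha_\delta$ at every such $c$. This proves (a).

(b) Put $g_\delta(c)=\delta^{-2}\big(\alpha_\delta(c)-c^2/2-\delta^{3/2}\sqrt{\pi/2}\big)$. Suppose $c,c+\delta\in U$ and $c/\delta-2\pi\nu\in[0,1]$. For small $\delta$, part (a) gives
$$g_\delta(c+\delta)-g_\delta(c)=2\pi\nu-\frac c\delta-\frac12\le-\frac12.\tag{25}$$

Suppose that $g_\delta$ had a finite limit on a set of positive measure. By Egorov's theorem, along $\delta=1/i$ it would converge uniformly on a compact set $E\subset U$ with $|E|>0$. The limit would be continuous on $E$. Now
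$$|E\cap(E-\delta)|\to|E|,\qquad\big|\{c\in E:c/\delta\in[0,1]+2\pi\mathbb Z\}\big|\to\frac{|E|}{2\pi}.$$
So for every small $\delta$ in this sequence, (25) holds at some $c$ with $c,c+\delta\in E$. This contradicts uniform convergence to a continuous function. ∎
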